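\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sq}{\mathord{/\!\!/}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\HH{\mathbb{H}}
\def\g{\mathfrak{g}}\def\n{\mathfrak{n}}\def\q{\mathsf{q}}\def\sD{\mathsf{D}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cU{\mathcal{U}}
\def\pt{{\rm pt}}\def\MF{{\rm MF}}\def\TMF{{\rm TMF}}\def\Ell{{\rm Ell}}
\def\SL{{\rm SL}}\def\MP{{\rm MP}}\def\Vac{{\rm Vac}}\def\Wit{{\rm Wit}}
\def\Det{{\rm Det}}\def\Ber{{\rm Ber}}\def\Av{{\rm Av}}\def\conc{{\rm concordance}}

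\begin{document}

\title[Non-perturbative sigma models and elliptic cohomology]{Non-perturbative sigma models, equivariant elliptic cohomology and the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and $X$ a closed $G$-manifold. We prove that smooth sections of natural line bundles over the whole stack of fields of the gauged $2|1$-dimensional sigma model on tori, taken up to concordance, are the complex analytic $G$-equivariant elliptic cohomology of~$X$. Maps need not be constant, connections need not be flat, and no holomorphy is imposed. We also prove a version twisted by determinant lines. For the trivial group we obtain $\TMF\otimes\C$, and show that the non-holomorphic Witten form extends to all fields exactly when $X$ is rationally string.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

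\section{Introduction}

In this paper we compute the concordance classes of all smooth functions on the stack of fields of the gauged $2|1$-dimensional sigma model on tori. For every compact Lie group, the answer is complex analytic equivariant elliptic cohomology. Our starting point is a theorem of D.~Berwick-Evans \cite[Theorem~1.1]{BE}: holomorphic sections of certain line bundles $\omega^{k/2}$, over a stack of constant super tori in a manifold, are cocycles for its elliptic cohomology over~$\C$.

That theorem has two built-in restrictions. The maps are constant, and the dependence on the torus is holomorphic by definition. We remove both and allow a gauge group, using two constructions. The first is a stack of super tori with one odd modulus. On its constant fields, the supersymmetry contains a Dolbeault operator for both the torus and the connection. The second is a supersymmetric, gauge invariant retraction of a neighborhood of each vacuum onto the constant fields. It comes from imposing the Coulomb gauge in superspace and then scaling the nonconstant Fourier modes. The singularities of the moduli space of flat connections do not affect it, so nonabelian and disconnected groups need no special treatment.

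We state the results in \S\ref{sec:results}, motivate them in \S\ref{sec:phys}, and compare them with earlier work in \S\ref{sec:compare} and \S\ref{sec:SST}.

\subsection{Statement of results}\label{sec:results}
Our super tori carry a superconformal structure that depends on a point $\tau$ of the upper half plane $\HH$ and on an odd parameter~$\chi$. Let $\Phi^{2|1}(X\sq G)$ be the stack of such tori equipped with a principal $G$-bundle $P$, a connection obeying the usual $\mathcal N=(0,1)$ constraint, and a section of $P\times_GX$; see \S\ref{sec:fields}. For trivial $G$, the stack $\Phi_0^{2|1}(X)$ of \cite{BE} is the substack on which $\chi=0$ and the map is constant along the reduced torus. We write $\Gamma$ for the space of \emph{all} smooth sections. Two sections are \emph{concordant} if they are the restrictions at $0$ and $1$ of one section for the $G$-manifold $X\times\R$.

Complex analytic equivariant elliptic cohomology is due to I.~Grojnowski \cite{Groj} for connected groups and J.~Devoto \cite{Devoto} for finite groups. We use the de~Rham model of Berwick-Evans and A.~Tripathy \cite{BETdR}, a complex of sheaves on the moduli space of flat $G$-bundles over elliptic curves, recalled in \S\ref{sec:dR}. Its hypercohomology is denoted $\Ell_G^\bullet(X)$. As in \cite{BE}, no condition is imposed at the cusp.

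\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and $X$ a closed $G$-manifold. Restriction to the constant fields induces an isomorphism of graded algebras over $\C$,
$$
\Gamma(\Phi^{2|1}(X\sq G);\omega^{\bullet/2})/\conc\ \stackrel{\sim}{\longrightarrow}\ \Ell_G^\bullet(X),
$$
natural in $G$ and $X$. Every global cocycle of the de~Rham model is the restriction of a section over $\Phi^{2|1}(X\sq G)$.
\end{thm}

A complex representation $W$ of $G$ gives a family of Cauchy--Riemann operators parametrized by the gauge fields. Let $\Det(W)$ be its determinant line and $\det_W$ the determinant section. On the topological side, $W$ gives an invertible sheaf $\cO(W)$ with a canonical section, the Euler class. Tensoring the de~Rham model with $\cO(W)$ defines groups $\Ell_G^{\bullet+W}(X)$. Both twists extend to virtual representations; see \S\ref{sec:det}.

\begin{thm}\label{thm:twist}
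For every virtual complex representation $W$ of $G$, restriction induces an isomorphism of $\Ell^\bullet_G(X)$-modules
$$
\Gamma(\Phi^{2|1}(X\sq G);\omega^{\bullet/2}\otimes\Det(W))/\conc\ \stackrel{\sim}{\longrightarrow}\ \Ell_G^{\bullet+W}(X).
$$
If $W$ is an actual representation, $\det_W$ maps to the Euler class of $W$.
\end{thm}

Now let $G$ be trivial. Let $\MF^n$ be the space of holomorphic functions on $\HH$ that are modular of weight $-n/2$. The restriction of a section to the constant fields has the form $Z+\chi Z_1$, where $Z$ and $Z_1$ are differential forms on $X$ depending smoothly on $\tau$. Call the section \emph{moderate} if $Z$, $Z_1$ and each of their derivatives grow at most exponentially as ${\rm Im}\,\tau\to\infty$, locally uniformly on $X$. Concordances between moderate sections are required to be moderate.

\begin{cor}\label{cor:TMF}
For a closed manifold $X$, taking the de~Rham class of $Z$ gives isomorphisms
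\begin{align*}
\Gamma(\Phi^{2|1}(X);\omega^{\bullet/2})/\conc&\cong{\rm H}^\bullet(X;\MF),\\
\Gamma_{\rm mod}(\Phi^{2|1}(X);\omega^{\bullet/2})/\conc&\cong\TMF^\bullet(X)\otimes\C .
\end{align*}
\end{cor}

For a Riemannian manifold $X$, \cite[Theorem~1.2]{BE} constructs the non-holomorphic Witten form $\Wit^*(X)$ as a regularized determinant over $\Phi^{2|1}_0(X)$. The string condition is the obstruction to extending this function.

\begin{cor}\label{cor:Wit}
The function $\Wit^*(X)$ extends from $\Phi_0^{2|1}(X)$ to $\Phi^{2|1}(X)$ if and only if $p_1(X)=0$ in ${\rm H}^4(X;\R)$. Any two extensions are concordant, and they represent the Witten class.
\end{cor}

For groups of positive dimension, Theorem~\ref{thm:main} also represents classes that have no global holomorphic cocycle.

\begin{cor}\label{cor:circle}
The $\MF$-module $\Gamma(\Phi^{2|1}(\pt\sq U(1));\omega^{\bullet/2})/\conc$ is free on $1$ and a class $\Lambda$ of degree $-1$. On topologically trivial bundles, $\Lambda$ is the integral of the gaugino over the torus.
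\end{cor}

This agrees with the splitting $\TMF^{U(1)}\simeq\TMF\oplus\Sigma\TMF$ of D.~Gepner and L.~Meier~\cite{GM}.

\subsection{Physical motivation from localization}\label{sec:phys}
The odd translation of a super torus acts on observables by a differential $Q$. The sum of the sigma model energy and the Yang--Mills energy is the bosonic part of a $Q$-exact function. One therefore expects $Q$-cohomology to depend only on the vacua, which are the flat connections with a parallel section. The operator $Q$ annihilates the holomorphic moduli of the torus and of the connection. It sends their conjugates to $\chi$ and to the zero mode of the gaugino, so these odd fields act as $(0,1)$-forms. Gaugino zero modes play the same role in the computation of elliptic genera by Benini, Eager, Hori and Tachikawa \cite{BEHT}. It is the reason that the higher cohomology of the de~Rham model is represented by functions.

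\subsection{Comparison with earlier cocycle models}\label{sec:compare}
Three successors of \cite{BE} are closest to this paper.

For trivial $G$, Berwick-Evans \cite{BEloc} proved a localization theorem for differential forms on the double loop space, following J.~Jones and S.~Petrack \cite{JP}. Holomorphic dependence on $\tau$ is part of the definition there. We use the same two-step outline: contract the complex away from the fixed locus, and retract a neighborhood onto it.

Again for trivial $G$, he showed in \cite{BEChern} that the odd moduli of super Euclidean tori force holomorphy up to exact terms, as S.~Stolz and P.~Teichner had suggested. We take the use of odd moduli from there. That paper treats constant maps and obtains a surjection from concordance classes onto ${\rm H}(X;\MF)$. Its tori have a variable volume and a second odd modulus; see Remark~\ref{rmk:Euc} for the relation to ours.

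For all compact $G$, Berwick-Evans and Tripathy \cite{BETqft} identified the de~Rham model with a sheaf of analytic functions on a finite-dimensional stack of inertia fields, extending the case of finite groups in \cite{BEfin}. Analyticity is imposed. In their introduction they formulate the expected localization from all gauge fields. They cite a proof only for the trivial group, and suggest an approach for abelian groups. Section~\ref{sec:loc} proves such a localization theorem for every compact Lie group, for our stack of fields.

There are also homotopical constructions of $\Ell_G$ from double loops, by C.~Rezk \cite{Rezk} and M.~Spong \cite{Spong1,Spong2}, and an algebro-geometric construction by E.~Bouaziz and A.~Khan \cite{BK}. Particular forms on double loop spaces, the elliptic Bismut--Chern characters, are studied by G.~Dai and F.~Han \cite{DH}.

\subsection{Relation to the Segal--Stolz--Teichner program}\label{sec:SST}
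Stolz and Teichner conjecture that concordance classes of local $2|1$-dimensional Euclidean field theories over $X$ form $\TMF^\bullet(X)$ \cite[Conjecture~1.17]{ST}. An equivariant version is stated in \cite{BETqft}. Theorem~\ref{thm:main} proves the corresponding bijection with functions on tori in place of field theories, and with complex coefficients.

We do not prove the integral conjecture. The groups above are complex vector spaces, so they cannot contain the torsion in $\TMF$; for invariants that detect some of it using cylinders, see \cite{BEtors}. We also treat only the twists that come from complex representations, and the growth condition at the cusp only for the trivial group.

\subsection{Notation and background}
As in \cite{BE}, super manifolds have structure sheaves over $\C$, and $|S|$ is the reduced manifold of $S$. Thus an $S$-point of $\R$ is an even function with real reduction, and an $S$-point of $\HH$ is a pair of even functions $(\tau,\bar\tau)$ with conjugate reductions and ${\rm Im}\,\tau>0$. The metaplectic group $\MP$ consists of matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ together with a holomorphic square root of $j=c\tau+d$.

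We regard $G$ as a group of unitary matrices. By the Mostow--Palais theorem we may embed $X$ equivariantly in an orthogonal representation $V$. Let $\mathsf r$ be an equivariant retraction of a tubular neighborhood onto $X$. Invariant inner products on $V$ and $\g$ are extended complex bilinearly. Superscripts denote fixed points and centralizers.

\section{Fields of the gauged $2|1$-sigma model}\label{sec:fields}

\subsection{Super tori}
Let $T=\R^2/\Z^2$ have coordinates $(s,t)$, and let $T^{2|1}=T\times\R^{0|1}$ have odd coordinate $\theta$. An $S$-point $(\tau,\bar\tau,\chi)$ of $\HH\times\R^{0|1}$ determines vertical vector fields on $S\times T^{2|1}$,
\begin{gather*}
\xi=\tau\partial_s-\partial_t,\qquad \bar\xi=\bar\tau\partial_s-\partial_t,\\
D=\partial_\theta+\theta\xi,\qquad \q=\partial_\theta-\theta\xi,\qquad L=\bar\xi+\frac{\chi}{2(\tau-\bar\tau)}\,\q .
\end{gather*}
They satisfy $D^2=\xi=-\q^2$ and $[D,\q]=[D,L]=0$.

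\begin{defn}
A \emph{family of super tori} is $S\times T^{2|1}$ with the two distributions spanned by $D$ and by $L$, for some $(\tau,\bar\tau,\chi)$. An \emph{isomorphism} is an isomorphism of super manifolds over $S$ that preserves both distributions.
\end{defn}

For $z=s+\tau t$ we have $\xi=(\tau-\bar\tau)\partial_{\bar z}$. So when $\chi=0$ these are the super tori of \cite{BE} with $\theta$ rescaled. Up to constants, the rescaling absorbs the powers of the volume that appear there. The parameter $\chi$ is the familiar odd modulus in genus one with odd spin structure; compare \cite{CR}.

There are three basic kinds of isomorphisms.
\begin{enumerate}
\item \emph{Even translations} by $S$-points of $T$. They fix $D$ and $L$.
\item \emph{Odd translations} $t_\epsilon$, defined by $t_\epsilon^*=1+\epsilon\q$ for odd $\epsilon\in C^\infty(S)$. They fix $D$, and pull $L$ back to
$$
L+[\epsilon\q,L]=L+\frac{\epsilon\chi}{\tau-\bar\tau}\,\xi=\Big(1+\frac{\epsilon\chi}{\tau-\bar\tau}\Big)(L+\epsilon\chi\partial_s).
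$$
Thus the structure $(\tau,\bar\tau,\chi)$ pulls back to $(\tau,\bar\tau+\epsilon\chi,\chi)$.
\item \emph{Modular transformations} $\gamma\in\MP$, given by $s=ds'+bt'$, $t=cs'+at'$ and $\theta'=j^{1/2}\theta$. With $\tau'=\gamma\tau$, $\bar\tau'=\gamma\bar\tau$ and $\chi'=j^{-1/2}\bar j^{-2}\chi$, one finds
\begin{equation}\label{eq:mod}
\xi'=j^{-1}\xi,\qquad D'=j^{-1/2}D,\qquad \q'=j^{-1/2}\q,\qquad L'=\bar j^{-1}L .
\end{equation}
\end{enumerate}

\begin{lem}\label{lem:isos}
Locally on $S$, every isomorphism of super tori is a composite of these three kinds.
\end{lem}

\begin{proof}
Both $\xi$ and $L$ are invertible on each nonzero Fourier mode. So if $\xi f$ or $Lf$ is constant along $T$, then so is $f$, and $\xi f=0$.

Use primes for data pulled back from the target, and write $D'=uD$ and $L'=vL$. The $D$-component of $[D',L']=0$ gives $Lu=0$, so $u$ is constant along $T$. From $D'\theta'=1$ we get $\xi\theta'=D(u^{-1})$, which is constant along $T$. Hence $\theta'$ is constant along $T$ and $D(u^{-1})=0$. It follows that $u\in C^\infty(S)$ and $\theta'=u^{-1}\theta+\epsilon$ with $\epsilon\in C^\infty(S)$.

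On the universal cover, $(s',t')$ is an invertible integral linear function of $(s,t)$ plus a periodic function $p$. Since $\xi'=u^2\xi$, the function $\xi p$ is constant along $T$, and so is $p$. The linear part therefore carries $u^2\xi$ to $\xi'$. As $\tau$ and $\tau'$ lie in $\HH$, it belongs to $\SL_2(\Z)$, and $u^2=j^{-1}$. After composing with basic isomorphisms we may assume that $u=1$, $\theta'=\theta$ and $(s',t')=(s,t)+\theta p_1$. Applying $D'=D$ gives $p_1=0$.
\end{proof}

\begin{rmk}\label{rmk:Euc}
Choose even $\alpha,\beta\in C^\infty(S)$ with $4\alpha^2\beta\,{\rm Im}\,\tau=1$, such that $\alpha^2$ and $\beta$ have conjugate reductions. Then $\alpha D$ and $\beta L$ satisfy the relations of $\partial_\theta+\theta\partial_{\bar z}$ and $\partial_z$, and they are unique up to ${\rm Spin}(2)$. They define a super Euclidean structure of unit area, which the three basic isomorphisms preserve. Functions on super Euclidean tori therefore restrict to our stack. We do not use this below.
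\end{rmk}

\subsection{Fields and classical vacua}

\begin{defn}
A \emph{field} $\varphi$ over $S$ consists of a family of super tori, a principal $G$-bundle $P\to S\times T^{2|1}$, a connection $\nabla$ along the fibers over $S$ with $\nabla_D^2=\nabla_\xi$, and a section $x$ of $P\times_GX$. An isomorphism of fields is an isomorphism of super tori, covered by a bundle map that preserves $\nabla$ and $x$. The resulting stack is $\Phi^{2|1}(X\sq G)$.
\end{defn}

The constraint says that the curvature satisfies $F(D,D)=0$. Locally $\nabla=d+A$, where $A$ takes values in $\g_\C$ and has real reduction. Gauge transformations act by $A\mapsto gAg^{-1}-dg\,g^{-1}$. We have
\begin{equation}\label{eq:constraint}
A_\xi=DA_D+A_D^2,\qquad A_t=\tau A_s-A_\xi .
\end{equation}
So a connection is specified by an odd function $A_D$ and an even function $A_s$. The only condition on them is that $A_s$ and $A_t$ have real reductions.

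A \emph{section of $\omega^{k/2}$} assigns to each field $\varphi$ over $S$ a function $f(\varphi)\in C^\infty(S)$ of parity $k$, compatibly with base change. We require $f(\varphi')=u^kf(\varphi)$ for every isomorphism $\varphi\to\varphi'$ with $D'=uD$. Thus cohomological degree $k$ corresponds to modular weight $-k/2$.

A field over $S=\pt$ is a number $\tau\in\HH$ and an ordinary bundle on $T$ with an arbitrary connection and section. A \emph{point} is such a field up to isomorphisms covering even translations. A set $\cU$ of points is \emph{open} if, for each bundle on $T$, its preimage in the space of smooth triples $(\tau,\nabla,x)$ is open in the Sobolev $L^2_2$ topology. A field over $S$ lies \emph{in $\cU$} if its restriction to each point of $|S|$ does.

A point is a \emph{vacuum} if $F=0$ and $\nabla x=0$. The vacua form a closed set $\Vac$.

\subsection{Concordance and $Q$-cohomology}
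An \emph{observable} on an open set $\cU$ assigns to each field $\varphi$ in $\cU$ a function $f(\varphi)\in C^\infty(S)$. It must be compatible with base change and invariant under isomorphisms covering even translations; these include the gauge transformations. Observables form a sheaf $\cC$ of super algebras on the space of points. The $L^2_2$ topology is only a tool for the proof, and observables need not be continuous for it.

Let $\varphi_\epsilon=t_\epsilon^*\varphi$, and define an odd derivation $Q$ of $\cC$ by
$$
f(\varphi_\epsilon)=f(\varphi)+\epsilon\,(Qf)(\varphi).
$$
The maps $t_\epsilon t_{\epsilon'}$ and $t_{\epsilon+\epsilon'}$ differ by an even translation, so $Q^2=0$.

Let $\cC^k$ be the part of $\cC$ of parity $k$, with $\MP$ acting by $(f|_k\gamma)(\varphi)=j^{k/2}f(\gamma\varphi)$. By \eqref{eq:mod}, the map $Q\colon\cC^k\to\cC^{k+1}$ is equivariant. Let $C^\bullet$ be the complex of $\MP$-invariant global observables. Lemma~\ref{lem:isos} gives
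$$
\Gamma(\Phi^{2|1}(X\sq G);\omega^{k/2})=\ker(Q\colon C^k\to C^{k+1}).
$$

Let $I=\Pi T(-1,2)$. We view its $S$-points as functions $\rho=r+\theta\sigma$ on $S\times T^{2|1}$, and define observables on $\cU\times I$ by treating $\rho$ as one more field. Then $Qr=\sigma$ and $Q\sigma=0$. Such an observable has the form $f=f_0(r)+\sigma f_1(r)$, and
$$
Qf=Qf_0+\sigma(\partial_rf_0-Qf_1).
$$
Hence the operator $Kf=\int_0^1f_1(r)\,dr$ satisfies
\begin{equation}\label{eq:homotopy}
QKf+KQf=f|_{\rho=1}-f|_{\rho=0}.
\end{equation}
The next statement is the analog of Stokes' theorem for $0|1$-dimensional field theories in \cite{HKST}.

\begin{prop}\label{prop:conc}
The concordance classes of sections of $\omega^{k/2}$ are the elements of ${\rm H}^k(C^\bullet,Q)$.
\end{prop}

\begin{proof}
A field for $X\times\R$ is a field for $X$ together with a map $y\colon S\times T^{2|1}\to\R$. Restrict a concordance $f$ to the fields with $y=\rho$. Modular transformations multiply $\sigma$ by $j^{-1/2}$, so $Kf\in C^{k-1}$. By \eqref{eq:homotopy}, the two ends of $f$ differ by $QKf$.

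Conversely, $y^0=\int_Ty|_{\theta=0}\,ds\,dt$ is an invariant observable of degree zero. If $f$ is a section and $f'\in C^{k-1}$, then $f+Q(y^0f')$ is a concordance from $f$ to $f+Qf'$.
\end{proof}

\section{Warm-up: constant fields and equivariant elliptic cohomology}

\subsection{Twisted sectors}
A commuting pair $h=(h_1,h_2)$ in $G$ defines a flat bundle $P_h$ on $T$. Fields on $P_h$ are fields on the trivial bundle over $S\times\R^{2|1}$ whose components satisfy
\begin{equation}\label{eq:twisted}
f(s+1,t)=h_1\cdot f(s,t),\qquad f(s,t+1)=h_2\cdot f(s,t).
\end{equation}
Even and odd translations of $\R^{2|1}$ act on these fields. Every vacuum is represented by $A=0$ and a constant $x\in X^h$ on some $P_h$, where $h$ is unique up to conjugacy. This defines a map
$$
\pi\colon\Vac\to B:=\HH\times\big({\rm Hom}(\Z^2,G)/G\big).
$$

A field on $P_h$ is \emph{constant} if it is independent of $(s,t)$. Then $A$ takes values in $\g^h_\C$ and $x$ in $X^h$. The group $G^h(S\times\R^{0|1})$ acts on constant fields. For each constant field there is a unique $g$ in this group, with $g|_{\theta=0}=1$, that puts it in the Wess--Zumino form
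$$
A_D=\theta\zeta,\qquad A_s=a+\theta\lambda,\qquad x=x_0+\theta\psi .
$$
It is $g=\exp(\theta A_D)$. The remaining gauge group is $G^h(S)$.

By \eqref{eq:constraint}, $\zeta=(\tau A_s-A_t)|_{\theta=0}$. So $\zeta$ ranges over the real manifold underlying $\g^h_\C$, and $a=(\zeta-\bar\zeta)/(\tau-\bar\tau)$. The fields in Wess--Zumino form are thus the $S$-points of
$$
Y_h=\HH\times\g^h_\C\times\R^{0|1}\times\Pi\g^h\times\Pi TX^h,
$$
and gauge invariant functions of constant fields are the $G^h$-invariant functions on $Y_h$.

An odd translation replaces $\theta$ by $\theta+\epsilon$, and the gauge transformation $\exp(\theta\epsilon\zeta)$ restores the Wess--Zumino form. Therefore $Q$ acts on invariant functions as the derivation with
\begin{gather*}
Q\tau=Q\zeta=Q\chi=0,\qquad Q\bar\tau=\chi,\qquad Qa=\lambda,\qquad Q\lambda=[\zeta,a],\\
Qx_0=\psi,\qquad Q\psi=\zeta\cdot x_0 .
\end{gather*}
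On the complex manifold $\HH\times\g^h_\C$, the forms $d\bar\tau$ and $\bar\partial a$ give a basis of the $(0,1)$-forms. Identifying them with $\chi$ and $\lambda$, we obtain
\begin{equation}\label{eq:Q}
C^\infty(Y_h)=\Omega^{0,\bullet}\big(\HH\times\g^h_\C;\Omega^\bullet(X^h)\big),\qquad Q=\bar\partial+(d+\iota_\zeta)+[\zeta,a]\cdot\partial_\lambda .
\end{equation}
The three summands change the Dolbeault degree by $1$, $0$ and $-1$. Call a function on $Y_h$ \emph{holomorphic} if it has Dolbeault degree zero and is killed by $\bar\partial$. On invariant holomorphic functions, $Q$ is the Cartan differential $d+\iota_\zeta$.

\subsection{The de~Rham model}\label{sec:dR}
For a commuting pair $\nu=(\nu_1,\nu_2)$ in $\g^h$, put $he^\nu=(h_1e^{\nu_1},h_2e^{\nu_2})$. The following facts are standard \cite{BG,BETdR}.

\begin{lem}\label{lem:pairs}
Fix $h$ and a representation $U$ of $G$, and let $\nu,\nu'$ be sufficiently small commuting pairs in $\g^h$.
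\begin{enumerate}
\item We have $U^{he^\nu}=(U^h)^\nu$. In particular $X^{he^\nu}=(X^h)^\nu$.
\item An element of $G$ that conjugates $he^\nu$ to $he^{\nu'}$ lies in $G^h$ and carries $\nu$ to $\nu'$.
\item For each $\delta>0$, the classes $[he^\nu]$ with $|\nu|<\delta$ form a neighborhood of $[h]$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $g_0\in G$, and let $\nu_0\in\g^{g_0}$ be small. Simultaneous diagonalization shows that a vector fixed by $g_0e^{\nu_0}$ is fixed by $g_0$ and killed by $\nu_0$. This gives (1). Applied to $G\times G$, acting on matrices by left and right multiplication, it gives (2).

For (3), let $h'$ be a commuting pair near $h$. The map $G\times\g^{h_1}\to G$, $(g,\nu_1)\mapsto gh_1e^{\nu_1}g^{-1}$, is a submersion at $(1,0)$. After a small conjugation we thus have $h_1'=h_1e^{\nu_1}$, and then $h_2'$ commutes with $h_1$ and $\nu_1$. The same argument in $G^{h_1}$ lets us assume that $h_2'=h_2e^{\nu_2}$ with $\nu_2\in\g^h$ small. Now $\nu_1$ is fixed by $h_2e^{\nu_2}$, so it lies in $\g^h$ and commutes with $\nu_2$.
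\end{proof}

For small $\nu$, the gauge transformation $\exp(-s\nu_1-t\nu_2)$ carries constant fields on $P_{he^\nu}$ to constant fields on $P_h$. It defines an embedding
$$
m_\nu\colon Y_{he^\nu}\to Y_h,\qquad \zeta\mapsto\zeta+\tau\nu_1-\nu_2,\qquad a\mapsto a+\nu_1,
$$
which leaves the other coordinates unchanged. Pullback along $m_\nu$ commutes with $Q$ and preserves holomorphic functions.

\begin{defn}\label{def:sheaves}
A section of the sheaf $\cA$ over an open set $U\subset B$ is a family of germs $\alpha_{\tau,h}$, indexed by the pairs with $(\tau,[h])\in U$. Here $\alpha_{\tau,h}$ is a germ of a function on $Y_h$ along $\{(\tau,0)\}\times X^h$. We require that
\begin{enumerate}
\item $\alpha_{\tau,ghg^{-1}}=g\cdot\alpha_{\tau,h}$ for all $g\in G$;
\item $\alpha_{\tau',he^\nu}$ is the germ of $m_\nu^*\alpha_{\tau,h}$ for all $(\tau',\nu)$ sufficiently near $(\tau,0)$.
\end{enumerate}
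Let $\cE\subset\cA$ be the subsheaf on which all the germs are holomorphic.
\end{defn}

By Lemma~\ref{lem:pairs}(3), a section is determined near $b=(\tau,[h])$ by $\alpha_{\tau,h}$. By Lemma~\ref{lem:pairs}(2), conditions (1) and (2) extend any $G^h$-invariant germ to a section near $b$. So the stalk $\cA_b$ consists of all invariant germs on $Y_h$, and $\cE_b$ consists of the holomorphic ones.

A modular transformation gives a map $Y_h\to Y_{\gamma h}$, where $\gamma h=(h_1^dh_2^c,h_1^bh_2^a)$. It sends $(\tau,\zeta,x_0,\psi)$ to $(\gamma\tau,j^{-1}\zeta,x_0,j^{-1/2}\psi)$, so it preserves holomorphic functions. As for $\cC^\bullet$, we obtain $\MP$-equivariant complexes $\cE^\bullet\subset\cA^\bullet$. Let $\overline B=B/\MP$, and denote by a bar the invariant direct image of an equivariant sheaf on $B$. This functor is exact, because the action is properly discontinuous and the coefficients are complex.

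Up to notation and the condition at the cusp, $\cE^\bullet$ is the de~Rham model of \cite{BETdR}. We set
$$
\Ell_G^k(X):={\rm H}^k(\overline B;\overline{\cE}{}^\bullet).
$$

\begin{prop}\label{prop:Dolbeault}
The inclusion $\cE^\bullet\subset\cA^\bullet$ is a quasi-isomorphism on every stalk.
\end{prop}

\begin{proof}
The Dolbeault lemma holds for germs with smooth parameters in the compact manifold $X^h$. By averaging, it holds for $G^h$-invariant germs. We show that $\cA_b/\cE_b$ is acyclic.

Suppose that $\alpha\in\cA_b$ has $Q\alpha\in\cE_b$, and let $\alpha_q$ be its component of highest Dolbeault degree. By \eqref{eq:Q} we have $\bar\partial\alpha_q=0$. If $q>0$, write $\alpha_q=\bar\partial\beta$ with $\beta$ invariant and of Dolbeault degree $q-1$. Then $\alpha-Q\beta$ has components only in degrees less than $q$. By induction we reach $q=0$, in which case $\alpha\in\cE_b$.
\end{proof}

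\section{The non-perturbative $2|1$-sigma model and $\Ell_G$}\label{sec:loc}

\subsection{The Coulomb gauge in superspace}
Fix $b=(\tau_0,[h])\in B$. Let $f$ satisfy \eqref{eq:twisted} and take values in a representation $U$. Let $f^0$ be the average over $T$ of its orthogonal projection to $U^h$, and put $f^\perp=f-f^0$. This decomposition commutes with $D$, with even and odd translations, and with multiplication by elements of $G^h(S\times\R^{0|1})$. The Laplacian $\partial_s^2+\partial_t^2$ is invertible on the functions with $f^0=0$.

For a field on $P_h$, set
$$
N=(\tau-\tau_0)(\bar\tau-\bar\tau_0)+\|A_s\|^2+\|A_t\|^2+\|x^\perp\|^2\in C^\infty(S),
$$
where $x$ is viewed as $V$-valued and $\|f\|^2=\sum_{m+n\le2}\int_T\langle\partial_s^m\partial_t^nf,\partial_s^m\partial_t^nf\rangle|_{\theta=0}$. Call the field \emph{$\delta$-small} if the reduction of $N$ is less than $\delta^2$ and
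\begin{equation}\label{eq:Coulomb}
\partial_sA_s+\partial_tA_t=0\quad\text{on }S\times\R^{2|1}.
\end{equation}
Since \eqref{eq:Coulomb} is imposed for all $\theta$, odd translations preserve this property. So do even translations and $G^h(S\times\R^{0|1})$. Let $\cU_\delta$ be the set of points that have a $\delta$-small representative.

The next lemma adapts the usual slice theorem \cite[\S4.2]{DK} to families of super tori.

\begin{lem}\label{lem:slice}
The following hold for all sufficiently small $\delta$.
\begin{enumerate}
\item A gauge transformation between two $\delta$-small fields lies in $G^h(S\times\R^{0|1})$.
\item The set $\cU_\delta$ is open. Every field in $\cU_\delta$ is gauge equivalent to a $\delta$-small field, locally on $S$. In particular, $N$ defines an observable on $\cU_\delta$.
\item For $\delta'<\delta$, the subset of $\cU_\delta$ where $N\le\delta'^2$ is closed in the space of all points.
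\item The sets $\cU_\delta$ form a neighborhood basis of $\pi^{-1}(b)$. Each contains $\pi^{-1}(U)$ for some neighborhood $U$ of $b$. Each neighborhood of $b$ contains $\pi(\cU_\delta\cap\Vac)$ for some $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ range over $\{s,t\}$. Let $\n$ be the ideal generated by the nilpotent functions on $S\times\R^{0|1}$. Recall that in dimension two, $L^2_2$ is an algebra that embeds in $C^0$.

(1) If $g$ carries $A$ to $A'$, then $\partial_ig=gA_i-A_i'g$. Differentiating and using \eqref{eq:Coulomb} gives the linear equation
$$
\sum_i\partial_i^2g^\perp=\sum_i\big((\partial_ig^\perp)A_i-A_i'\,\partial_ig^\perp\big).
$$
First consider its reduction at a point of $|S|$. Take the Hermitian $L^2$ product with $g^\perp$ and use the Poincar\'e inequality. This gives $\|dg^\perp\|_{L^2}^2\le c\delta\|dg^\perp\|^2_{L^2}$ for a constant $c$. So for small $\delta$ the reduced equation has only the zero solution.

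In general, if $g^\perp\in\n^m$, then its class modulo $\n^{m+1}$ solves the reduced equation, and so $g^\perp\in\n^{m+1}$. Hence $g^\perp=0$. Thus $g$ is independent of $(s,t)$ and commutes with $h$.

(2) Let $A$ be the connection of a $\delta$-small field over a point. The operator
$$
\Delta_Av=\sum_i\partial_i(\partial_iv+[A_i,v])
$$
is a small perturbation of the Laplacian. It is therefore an isomorphism $L^2_3\to L^2_1$ on $\g$-valued functions with $v^0=0$. Up to sign, it is the derivative at $v=0$ of condition \eqref{eq:Coulomb} for $e^v\cdot A$.

By the implicit function theorem, each $A'$ near $A$ in $L^2_2$ is put in Coulomb gauge by a small $v$ that depends smoothly on $A'$. By elliptic regularity, $v$ is smooth when $A'$ is, and it is jointly smooth in smooth families. Since $N$ is continuous, $\cU_\delta$ is open.

For a field in $\cU_\delta$ over $S$, this argument achieves \eqref{eq:Coulomb} modulo $\n$, locally on $S$. Suppose the error in \eqref{eq:Coulomb} lies in $\n^m$. It is a divergence, so its constant part vanishes. We can thus write it as $\Delta_Av$ modulo $\n^{m+1}$, with $v\in\n^m$ even. Applying $e^v$ moves the error into $\n^{m+1}$. After finitely many steps it vanishes. By (1), the value of $N$ does not depend on the $\delta$-small representative.

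(3) Suppose that $\varphi_n\to\varphi$ in $L^2_2$, and that $g_n\varphi_n$ satisfies \eqref{eq:Coulomb} with $N\le\delta'^2$. The $g_n$ are bounded in $C^0$, since $G$ is compact. The equation $\partial_ig=gA_i-A'_ig$ then bounds them successively in $C^1$, $L^2_2$ and $L^2_3$. A subsequence converges weakly in $L^2_3$ and strongly in $L^2_2$ to a gauge transformation $g$. The field $g\varphi$ is the weak limit of the $g_n\varphi_n$, so it satisfies \eqref{eq:Coulomb} and $N\le\delta'^2$. By elliptic regularity, $g$ is smooth.

(4) Consider a sequence of $\delta_n$-small fields over a point, with $\delta_n\to0$. Since $X$ is compact, a subsequence of the $x_n^0$ converges. Its limit lies in $X\cap V^h=X^h$, so this subsequence of fields converges to a vacuum over $b$. This proves the first claim.

A vacuum with holonomy data $he^\nu$ is carried by $m_\nu$ to a constant field on $P_h$ with $A=\nu_1ds+\nu_2dt$. So the second claim follows from Lemma~\ref{lem:pairs}(3). The third holds because holonomy is continuous in the $C^0$ norm of $A$.
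\end{proof}

\subsection{A retraction onto the constant fields}
Let $\cF^\bullet$ be the sheaf on $B$ associated to the presheaf
$$
U\mapsto\varinjlim_{\cN\supset\pi^{-1}(U)}\cC^\bullet(\cN),
$$
where $\cN$ runs over open sets of points. It is $\MP$-equivariant. By Lemma~\ref{lem:slice}(4), its stalk at $b$ is $\varinjlim_\delta\cC^\bullet(\cU_\delta)$. Conjugations and the maps $m_\nu$ come from isomorphisms of fields. So restriction to the constant fields is an equivariant map of sheaves of differential graded algebras $\cF^\bullet\to\cA^\bullet$.

\begin{prop}\label{prop:retract}
The map $\cF^\bullet\to\cA^\bullet$ is a surjective quasi-isomorphism on every stalk.
\end{prop}

\begin{proof}
Let $\varphi$ be a $\delta$-small field over $S$, and let $\rho=r+\theta\sigma\in I(S)$. Define a field $R(\varphi,\rho)$ on $P_h$, over the same super torus, by
$$
A_D^\rho=A_D^0+\rho A_D^\perp,\qquad A_s^\rho=A_s^0+\rho A_s^\perp,\qquad x^\rho=\mathsf r(x^0+\rho x^\perp).
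$$
The other components of the connection are defined by \eqref{eq:constraint}, so the constraint holds.

Products of odd functions are nilpotent. Hence $A^\rho_\xi$ has the same reduction as $A_\xi^0+rA_\xi^\perp$, and the reduced connection is $A^0+rA^\perp$. It is real, satisfies \eqref{eq:Coulomb}, and has norm less than $2\delta$.

The reduction of $x^0+\rho x^\perp$ is uniformly within $O(\delta)$ of $X$, so $x^\rho$ is defined for small $\delta$. By the chain rule, the reduction of $x^\rho$ differs from the constant $\mathsf r(x^0)$ by $O(\delta)$ in $L^2_2$. So $R(\varphi,\rho)$ is a field in $\cU_{c\delta}$, for a constant $c$ independent of $\delta$. It may fail \eqref{eq:Coulomb} by nilpotent terms, which does not affect the argument.

Under $g\in G^h(S\times\R^{0|1})$, the component $A_D$ becomes $gA_Dg^{-1}-(Dg)g^{-1}$. The last term is constant along $T$ and takes values in $\g^h_\C$, so it contributes only to $A_D^0$. It follows that $R(g\varphi,\rho)=gR(\varphi,\rho)$.

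Translations preserve $D$ and $\partial_s$. They therefore act on $A_D$, $A_s$, $x$ and $\rho$ by pullback of functions. Hence $R$ commutes with even translations, and $R(\varphi_\epsilon,\rho_\epsilon)=R(\varphi,\rho)_\epsilon$.

By Lemma~\ref{lem:slice}(1) and (2), an observable $f$ on $\cU_{c\delta}$ now has a well-defined pullback $R^*f$ on $\cU_\delta\times I$, and $R^*$ commutes with $Q$. We have $R(\varphi,1)=\varphi$. The field $p(\varphi):=R(\varphi,0)$ is constant and $\delta$-small, and it equals $\varphi$ when $\varphi$ is constant. So $p$ defines a chain map $p^*\colon\cA_b\to\cF_b$ that is right inverse to restriction. Finally, \eqref{eq:homotopy} gives
$$
f-p^*(f|_{Y_h})=QKR^*f+KR^*Qf
$$
on $\cU_\delta$. Thus $p^*$ is also a left inverse up to homotopy.
\end{proof}

\subsection{Cutoff functions}
Choose a smooth function $w\ge0$ on $\HH$ whose $\MP$-translates form a locally finite partition of unity. For $f\in\cC^k$ defined on all points, put
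$$
\Av(f)=\sum_{\gamma\in\MP}(wf)|_k\gamma .
$$
This is a projection onto $C^k$. The same formula defines a projection on global sections of $\cF^k$.

\begin{lem}\label{lem:cutoff}
The sheaf of rings $\overline\cF{}^0$ has a partition of unity subordinate to every open cover of $\overline B$. The map $C^k\to\Gamma(\overline B;\overline\cF{}^k)$ is surjective.
\end{lem}

\begin{proof}
Suppose that each $b=(\tau_0,[h])\in B$ is given an open neighborhood $U_b$ and an open set $\cN_b\supset\pi^{-1}(U_b)$. By Lemma~\ref{lem:slice}(4), we can choose $\delta<\frac12{\rm Im}\,\tau_0$ with $\cU_\delta\subset\cN_b$ and $\pi(\cU_\delta\cap\Vac)\subset U_b$.

Let $\beta_b$ be a smooth function of $N$ that equals $1$ for $N\le\delta^2/4$ and $0$ for $N\ge\delta^2/2$. By Lemma~\ref{lem:slice}(3), it extends by zero to a global observable. As a section of $\cF^0$, it is supported in $U_b$ and equals $1$ on a neighborhood of $b$.

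Choose a sequence $b_i$ without accumulation points such that these last neighborhoods cover $B$. The projection $B\to\HH$ is proper, so only finitely many $\beta_{b_i}$ are nonzero over any compact subset of $\HH$. The observables
$$
\varrho_i=\beta_{b_i}\prod_{l<i}(1-\beta_{b_l})
$$
then give a locally finite partition of unity in $\cF^0$, subordinate to the sets $U_{b_i}$. If the $U_b$ are pulled back from a cover of $\overline B$, the sections $\Av(\varrho_i)$ prove the first claim.

For the second, take an invariant global section of $\cF^k$. Choose the $U_b$ and $\cN_b$ so that it is represented over $U_b$ by some $f_b\in\cC^k(\cN_b)$. Then it is the image of $\sum_i\varrho_if_{b_i}$, and hence also of $\Av(\sum_i\varrho_if_{b_i})\in C^k$.
\end{proof}

\subsection{Fields away from the vacua}

\begin{lem}\label{lem:acyclic}
The subcomplex of $C^\bullet$ consisting of observables that vanish on a neighborhood of $\Vac$ is acyclic.
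\end{lem}

\begin{proof}
View $x$ as a section of $P\times_GV$. The odd function
$$
\Theta=\langle\nabla_Dx,\nabla_{\bar\xi}\,x\rangle+\langle F(D,\partial_s),F(\bar\xi,\partial_s)\rangle
$$
on $S\times T^{2|1}$ is gauge invariant, so $\Psi_0=\int_T\Theta|_{\theta=0}$ is an odd observable. Since $\q=D$ at $\theta=0$, we have $Q\Psi_0=\int_TD\Theta|_{\theta=0}$, up to a multiple of $\chi$ that comes from the variation of $\bar\tau$.

The constraint gives $\nabla_D^2x=\nabla_\xi x$ and
$$
\nabla_DF(D,\partial_s)=[\nabla_D,[\nabla_D,\nabla_s]]=[\nabla_\xi,\nabla_s]=F(\xi,\partial_s)=F(\partial_s,\partial_t).
$$
The other terms of $D\Theta$ are products of odd functions. The value of $Q\Psi_0$ at a point is therefore
$$
\int_T|\nabla_\xi x|^2+|F(\partial_s,\partial_t)|^2 .
$$
As $x$ is real and ${\rm Im}\,\tau>0$, this is positive outside $\Vac$.

Let $\Psi=\Av(\Psi_0)\in C^{-1}$. Then $Q\Psi=\sum_\gamma Q(w\Psi_0)|_0\gamma$, and $(Qw)\Psi_0$ is nilpotent. So $Q\Psi$ has positive reduction outside $\Vac$, and is invertible there. If $f\in C^k$ vanishes near $\Vac$, then $\kappa f=\Psi(Q\Psi)^{-1}f$ extends by zero to an element of $C^{k-1}$ with the same property. The Leibniz rule gives $Q\kappa f+\kappa Qf=f$.
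\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\overline B$ is locally compact, Hausdorff and second countable. It is locally semialgebraic of bounded dimension, so it has finite cohomological dimension $n$. Consequently an exact complex of fine sheaves on $\overline B$ has exact global sections, even if the complex is unbounded. Indeed, its sheaves of cocycles satisfy ${\rm H}^1(\mathcal Z^k)\cong{\rm H}^{n+1}(\mathcal Z^{k-n})=0$. For the same reason, complexes of fine sheaves compute hypercohomology. By Lemma~\ref{lem:cutoff}, every $\overline\cF{}^0$-module is fine.

Restriction to the constant fields is the composite
\begin{equation}\label{eq:chain}
C^\bullet\longrightarrow\Gamma(\overline B;\overline\cF{}^\bullet)\longrightarrow\Gamma(\overline B;\overline\cA{}^\bullet).
\end{equation}
The first map is surjective by Lemma~\ref{lem:cutoff}. Its kernel is the acyclic complex of Lemma~\ref{lem:acyclic}. By Proposition~\ref{prop:retract}, the map $\overline\cF{}^\bullet\to\overline\cA{}^\bullet$ is surjective, and its kernel is an exact complex of fine sheaves. So both maps in \eqref{eq:chain} are surjective quasi-isomorphisms. In particular, the composite is surjective on cocycles, which proves the last assertion of the theorem.

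By Proposition~\ref{prop:conc}, the cohomology of $C^\bullet$ is the set of concordance classes. By Proposition~\ref{prop:Dolbeault} and the fineness of the sheaves $\overline\cA{}^k$, the cohomology of the last complex in \eqref{eq:chain} is $\Ell_G^\bullet(X)$.

The composite \eqref{eq:chain} and the inclusion $\cE\subset\cA$ are maps of algebras, and they involve no choices. They commute with equivariant maps of manifolds and with extension of the structure group. This proves multiplicativity and naturality.
\end{proof}

\section{Determinant lines and the elliptic Euler class}\label{sec:det}

\subsection{The determinant line over the stack of fields}
Let $W$ be a unitary representation of $G$. For a field $\varphi$ over $S$, let $M$ be the $C^\infty(S)$-module of sections of $P\times_GW$. Restricting $\nabla$ to the distribution spanned by $D$ gives an even operator
$$
\sD\colon M\to M\otimes\langle D\rangle^*,
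$$
which is natural for all isomorphisms of fields. In the frame dual to $D$, it is the odd operator $\nabla_D$. Modulo the nilpotents of $S$, it is given by
\begin{equation}\label{eq:CR}
w_0+\theta w_1\mapsto w_1+\theta\,\nabla_\xi w_0 .
\end{equation}

Suppose that $P\times_GW$ has degree zero. Then the Cauchy--Riemann operator $\nabla_\xi$ has index zero. So, locally on $S$, there is an invertible even operator $\sD'$ that differs from $\sD$ by a smoothing operator of finite rank. We follow Segal's description \cite[Appendix~B]{Segal} of Quillen's determinant line \cite{Quillen}. The line $\Det(W)$ has local frames $[\sD']$, and we put
$$
[\sD'']=\Ber(\sD'^{-1}\sD'')\,[\sD'],\qquad {\det}_W=\Ber(\sD'^{-1}\sD)\,[\sD'].
$$
Here, if $\alpha\beta$ factors through a free module of finite rank, then $\Ber(1+\alpha\beta)$ means $\Ber(1+\beta\alpha)$. This Berezinian is defined, and multiplicative, whenever the odd--odd block is invertible modulo nilpotents. By \eqref{eq:CR}, this holds for $\sD'^{-1}\sD$.

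Isomorphisms of fields conjugate all of these operators. So $\Det(W)$ is a line bundle on $\Phi^{2|1}(\pt\sq G)$ with a section $\det_W$. On the components of nonzero degree we take the trivial line and the zero section. These components contain no vacua, so the choice made there has no effect on the result. For a virtual representation, set $\Det(W_+-W_-)=\Det(W_+)\otimes\Det(W_-)^{-1}$.

Observables with values in $\Det(W)$ form a differential graded module over $\cC^\bullet$. The differential is defined as before, using the isomorphism $\varphi_\epsilon\cong\varphi$ to identify the two lines.

\subsection{Local frames}
For a $\delta$-small field on $P_h$, write $M=M^0\oplus M^\perp$, where $M^0=C^\infty(S)\otimes(W^h\oplus\theta W^h)$. Let $\nabla_D^\perp$ be the compression of $\nabla_D$ to $M^\perp$. The operator $\xi$ has a bounded inverse on functions without constant part, uniformly for $\tau$ near $\tau_0$, and $A_\xi$ is small in $C^0$. So \eqref{eq:CR} and elliptic regularity show that $\nabla_D^\perp$ is invertible for small $\delta$. With $J=\partial_\theta+\theta$ acting on $M^0$, define
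$$
e_h=[J\oplus\nabla_D^\perp].
$$

\begin{lem}\label{lem:frame}
The element $e_h$ is a $Q$-closed frame of $\Det(W)$ on $\cU_\delta$. On constant fields near $\zeta=0$ we have
\begin{align*}
{\det}_W&=\det(\zeta\,|\,W^h)\,e_h&&\text{on }Y_h,\\
e_{he^\nu}&=\det(\zeta+\tau\nu_1-\nu_2\,|\,W^h/W^{he^\nu})\,m_\nu^*e_h&&\text{on }Y_{he^\nu},\\
\gamma^*e_{\gamma h}&=j^{\dim W^h}e_h&&\text{on }Y_h.
\end{align*}
\end{lem}

\begin{proof}
Even translations, odd translations and elements of $G^h(S\times\R^{0|1})$ preserve the decomposition of $M$. They also intertwine the compressions $\nabla_D^\perp$. On $M^0$, each acts by a block triangular matrix $E$ whose even and odd diagonal blocks are equal, so $\Ber(E)=1$. Since $J$ is odd, the frame changes by the factor
$$
\Ber(J^{-1}EJE^{-1})=\Ber(E)^{-2}=1.
$$
By Lemma~\ref{lem:slice}, $e_h$ is therefore well defined on $\cU_\delta$, and $Qe_h=0$.

For a constant field, $\nabla_D$ preserves $M^0$ and $M^\perp$, and it equals $\partial_\theta+\theta\zeta$ on $M^0$. The operator $J^{-1}(\partial_\theta+\theta\zeta)$ is $\zeta$ on $W^h$ and the identity on $\theta W^h$. This gives the first formula.

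After the gauge transformation that defines $m_\nu$, the operators defining $e_{he^\nu}$ and $e_h$ differ only on the constant functions with values in the orthogonal complement of $W^{he^\nu}$ in $W^h$. There they are $\partial_\theta+\theta(\zeta+\tau\nu_1-\nu_2)$ and $J$, respectively. This gives the second formula.

Finally, by \eqref{eq:mod}, the operator $\partial_{\theta'}+\theta'$ in the frame dual to $D'$ is $\partial_\theta+j\theta$ in the frame dual to $D$. This gives the third.
\end{proof}

The determinant in the second formula is holomorphic. It is invertible near $\zeta=0$, because $\nu_1$ and $\nu_2$ have imaginary eigenvalues and $\tau$ is not real. So the last two formulas are the transition functions of an equivariant invertible sheaf $\cO(W)$ over the holomorphic functions on $B$. It is the inverse of the Thom sheaf of $W$, and its \emph{Euler class} is the section given by the germs $\det(\zeta\,|\,W^h)$. For example, the standard representation of $U(1)$ gives the sheaf of functions on the universal elliptic curve with at most a simple pole at the origin, with Euler class~$1$.

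For virtual $W$ we take quotients of frames. We define
$$
\Ell_G^{k+W}(X):={\rm H}^k\big(\overline B;\overline{\cE^\bullet\otimes\cO(W)}\big).
$$

\subsection{The proof of Theorem~\ref{thm:twist}}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Define $C_W^\bullet$, $\cF^\bullet_W$ and $\cA^\bullet_W$ as before, with values in $\Det(W)$. By Lemma~\ref{lem:frame}, the holomorphic multiples of the frames $e_h$ form a subcomplex $\cE_W^\bullet\subset\cA_W^\bullet$ that is isomorphic to $\cE^\bullet\otimes\cO(W)$.

The line $\Det(W)$ does not depend on the section $x$, so the proof of Proposition~\ref{prop:conc} applies to $C^\bullet_W$. The proofs of Lemmas~\ref{lem:cutoff} and~\ref{lem:acyclic} use only averaging and multiplication by the untwisted observables $\varrho_i$ and $\Psi(Q\Psi)^{-1}$. So they apply as well.

On the stalk at $b$, multiplication by the closed frame $e_h$ identifies the diagram $\cF\to\cA\supset\cE$ with $\cF_W\to\cA_W\supset\cE_W$. Hence Propositions~\ref{prop:Dolbeault} and~\ref{prop:retract} hold with the twist. The proof of Theorem~\ref{thm:main} now gives the isomorphism. The statement about $\det_W$ is the first formula of Lemma~\ref{lem:frame}.
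\end{proof}

\section{$\TMF\otimes\C$, the Witten genus and the circle}

\subsection{The trivial group}
For trivial $G$, an element of $\Gamma(\overline B;\overline\cA{}^k)$ has the form $Z+\chi Z_1$. The $p$-form component of $Z$ has weight $(p-k)/2$, and that of $Z_1\,d\bar\tau$ has weight $(p-k+1)/2$. Only integer weights occur. By \eqref{eq:Q},
\begin{equation}\label{eq:trivial}
Q(Z+\chi Z_1)=dZ+\chi(\partial_{\bar\tau}Z-dZ_1).
\end{equation}
The corresponding cocycle equations first appear in \cite{BEChern}.

\begin{proof}[Proof of Corollary~\ref{cor:TMF}]
The moderate observables are the preimage of the moderate subcomplex under \eqref{eq:chain}. Since \eqref{eq:chain} is surjective with acyclic kernel, it restricts to a quasi-isomorphism of the moderate subcomplexes. Both constructions in the proof of Proposition~\ref{prop:conc} preserve moderate growth. So in each case we must compute the cohomology of \eqref{eq:trivial}.

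Hodge theory gives a continuous chain homotopy from the identity of $\Omega^\bullet(X)$ to the harmonic projection. It commutes with $\partial_{\bar\tau}$, and it preserves weights and moderate growth. This reduces \eqref{eq:trivial} to the tensor product of ${\rm H}^\bullet(X;\C)$ with the Dolbeault complexes of the powers of the Hodge bundle on the modular curve.

The kernel of $\bar\partial$ is $\MF$. In the moderate case it is the ring of modular forms that are meromorphic at the cusp, which is $\TMF^\bullet(\pt)\otimes\C$. It remains to show that $\bar\partial$ is surjective. We may work on the modular curve of level~$3$ and then average.

Without a growth condition, surjectivity holds because this Riemann surface is not compact. Now let $\beta$ be a moderate $(0,1)$-form of weight $l$, and let $\Delta$ be the discriminant. For large $m$, the form $\Delta^m\beta$ extends continuously over the cusps, and the line bundle of weight $l+12m$ has no ${\rm H}^1$ on the compactified curve. So $\Delta^m\beta=\bar\partial v$ for a continuous section $v$. Then $\Delta^{-m}v$ solves the original equation and grows at most exponentially. Its derivatives do too, by interior elliptic estimates on unit discs in the variable $\tau$.
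\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Wit}]
By \cite[Theorem~1.2]{BE} and its proof,
$$
\Wit^*(X)=\exp(cE_2^*\,p_1)\cdot\Wit'(X).
$$
Here $c\ne0$ is a constant, $p_1$ is the first Pontryagin form, and $E_2^*$ is the non-holomorphic Eisenstein series of weight $2$. The closed form $\Wit'(X)$ has coefficients in $\MF$, and it equals $1$ in form degrees below $8$.

An extension of $\Wit^*(X)$ restricts to a cocycle $\Wit^*(X)+\chi Z_1$. The $4$-form part of \eqref{eq:trivial} then shows that $c(\partial_{\bar\tau}E_2^*)p_1$ is exact. Since $\partial_{\bar\tau}E_2^*\ne0$, the form $p_1$ is exact.

Conversely, suppose that $dH=p_1$. Then $E_2^*H$ has degree $-1$, and
$$
\exp\big(c\,Q(E_2^*H)\big)\cdot\Wit'(X)
$$
is a cocycle of degree zero that equals $\Wit^*(X)$ at $\chi=0$. It extends to all fields, because \eqref{eq:chain} is surjective on cocycles. By Corollary~\ref{cor:TMF}, the concordance class of any extension is $[\Wit^*(X)]=[\Wit'(X)]$, which is the Witten class.
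\end{proof}

\subsection{The circle}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
Define $\Lambda=\int_TF(D,\partial_s)|_{\theta=0}$ on topologically trivial bundles, and $\Lambda=0$ on the others. The constraint gives $F(D,\xi)=[\nabla_D,\nabla_D^2]=0$, and so $F(D,\partial_t)=\tau F(D,\partial_s)$. Since $\partial_{s'}=d\partial_s+c\partial_t$, we get $F(D',\partial_{s'})=j^{1/2}F(D,\partial_s)$. Thus $\Lambda\in C^{-1}$. As in Lemma~\ref{lem:acyclic}, on trivial bundles we have $Q\Lambda=\int_TF(\partial_s,\partial_t)|_{\theta=0}$, which vanishes by Stokes' theorem. The restriction of $\Lambda$ to the constant fields is $\lambda$.

In this case $B\to\HH$ is the universal elliptic curve, with fiber coordinate $\zeta$, and $\cA$ is its Dolbeault complex. On each fiber, $\lambda=\bar\partial a$ is a nonzero multiple of $d\bar\zeta$. So the zeroth and first direct images of $\cO_B$ on $\HH$ are free on $1$ and $[\lambda]$, respectively. Coherent sheaves on the open curve $\HH/\SL_2(\Z)$ have no higher cohomology. The Leray spectral sequence therefore gives $\Ell^\bullet_{U(1)}(\pt)=\MF\cdot1\oplus\MF\cdot[\lambda]$, and the corollary follows from Theorem~\ref{thm:main}.
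\end{proof}

\end{document}
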